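\documentclass[reqno,11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[right=2.54cm,left=2.54cm]{geometry}
\usepackage{sectsty}
\usepackage{hyperref}

\sectionfont{\large}
\subsectionfont{\normalsize}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\alg}{\mathsf{A}}
\newcommand{\ini}{\mathsf{h}}
\newcommand{\mul}{\mathsf{k}}
\newcommand{\mmul}{{\widehat{\mul}}}
\newcommand{\fock}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tot}{\mathsf{T}}
\newcommand{\mat}{\alg \otimes_{\mathrm{m}} B( \mmul )}
\newcommand{\hD}{\widehat{D}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
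\newcommand{\jt}{\widetilde{\jmath}_t}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\std}{\,\rd}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE Feynman--Kac perturbation of $C^*$~quantum stochastic\\[0.5ex]
flows via the Leibniz rule}\\[2ex]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}\noindent
Belton and Wills showed that a quantum stochastic flow on a
$C^*$~algebra, when multiplied on either side by solutions of the
multiplier equation, satisfies a quantum stochastic differential
equation with an explicit generator. We give a short proof of their
theorem which starts from the definition of a solution. The place of
the quantum It\^o product formula is taken by Fubini's Theorem and one
use of the ordinary Leibniz rule. The perturbed process is also shown
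to be a strong solution without any assumption of separability.
\end{abstract}

\section{Introduction}

The Feynman--Kac formula alters the generator of a Markov semigroup by
weighting the underlying process with a cocycle. Accardi \cite{Acc78}
brought this idea to operator algebras, and Evans and Hudson
\cite{EvH90} expressed it in the quantum stochastic calculus
of~\cite{HuP84}. In their scheme a flow $j$ satisfies a quantum
stochastic differential equation (QSDE) with generator~$\phi$, and
drives the coefficients of the equations for the multipliers:
\[
\rd j_t( x ) = \jt\bigl( \phi( x ) \bigr) \std \Lambda_t, \qquad
\rd X_t = \jt( F ) \wt{X}_t \std \Lambda_t \qquad \text{and} \qquad
\rd Y_t = \jt( G ) \wt{Y}_t \std \Lambda_t.
\]
The problem is to show that $k_t( x ) := X_t^* j_t( x ) Y_t$ satisfies
a QSDE of the same type as $j$, and to find its generator.

For von~Neumann algebras the theory was developed in
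\cite{DaS92, GLW01, BLS12, BLS14}. The problem for $C^*$~algebras,
where the lifting $\jt$ may fail to be multiplicative, was solved by
Belton and Wills \cite[Theorem~4.26]{BeW24}. They proved that $k$ is a
weak solution, and that it is a strong one if the initial and
multiplicity spaces are separable. Their proof, the only one we know,
rests on the quantum It\^o product formula, as does that of the
corresponding result in \cite{BLS14}. The formula is applied first to
$j_t( x ) Y_t$, which calls for an integral representation of
$j_t( x )^*$ and a measurability lemma for the new integrand. It is
then applied again to bring in $X_t^*$, and terms are collected with
the help of a lemma on row and column spaces.

The proof below uses none of these results. Let $P_t$ be the
projection onto the vectors which are in the vacuum state after
time~$t$. The vector $Y_t P_t \eta$ is typically as rough as a
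Brownian path, but it can be written as $P_t \eta_t$, where
$t \mapsto \eta_t$ is absolutely continuous: the whole martingale part
is put into the initial value $\eta_0$. If likewise
$X_t P_t \xi = P_t \xi_t$ then
\[
\langle P_t \xi, k_t( x ) P_t \eta \rangle =
\langle \xi_t, P_t j_t( x ) P_t \, \eta_t \rangle.
\]
The QSDE for $j$ says that the middle factor is weakly absolutely
continuous, and gives its derivative. The Leibniz rule for this
product of three factors is the QSDE for~$k$. The resulting integrand
is weakly continuous, which is enough to make $k$ a strong solution on
arbitrary Hilbert spaces.

The tools are known. Letting operator processes act on vector
semimartingales is due to Attal and Meyer \cite{AtM93}, and underlies
the It\^o formulae of Attal \cite{Att94} and of Attal and Lindsay
\cite{AtL04}. Lemma~\ref{lem:gradient} is the basic property of the
adapted gradient of \cite{AtL04}. Lemma~\ref{lem:vacuum} is a weak form
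of Belton's passage to vacuum-adapted processes \cite{Blt01, Blt04};
such processes were used for Feynman--Kac formulae in \cite{BLS12}.
Both lemmas are proved here. Our contributions are the reduction to
the Leibniz rule and the removal of separability.

Section~\ref{sec:liftings} recalls the definition of a lifting.
Section~\ref{sec:procs} contains the analysis, in which no algebra
appears. The perturbation theorem is Theorem~\ref{thm:main} in
Section~\ref{sec:FK}.

\subsection{Conventions and notation}

We follow the notation of \cite{BeW24}, and cite its arXiv version.
Hilbert spaces are complex and need not be separable, and inner
products are linear on the right. An initial space $\ini$ and a
multiplicity space $\mul$ are fixed throughout; we set
$\mmul := \C \oplus \mul$ and $\wh{z} := ( 1, z )$ for $z \in \mul$.
For a Hilbert space $\mathsf{K}$, vectors in
$\mathsf{K} \otimes \mmul = \mathsf{K} \oplus ( \mathsf{K} \otimes \mul )$
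are written as pairs, and $\Delta^\perp$ and $\Delta$ are the
projections onto the first and second summands. If
$Z \in B( \mathsf{K} )$ then $\wt{Z} := Z \otimes I_\mmul$, which
commutes with $\Delta$. Integrals of vector-valued functions are
Bochner integrals.

\section{Matrix spaces and liftings}\label{sec:liftings}

\begin{definition}
For $z \in \mmul$, let $E_z$ be the map $u \mapsto u \otimes z$ and let
$E^z := E_z^*$. If $\alg \subseteq B( \ini )$ is a $C^*$~algebra then
the \emph{matrix space} $\mat$ consists of those
$T \in B( \ini \otimes \mmul )$ whose slices $E^z T E_w$ all lie in
$\alg$. The \emph{lifting} of a completely bounded map
$\Phi : \alg \to B( \mathsf{K} )$ is the linear map
$\wt{\Phi} : \mat \to B( \mathsf{K} \otimes \mmul )$ determined by
\begin{equation}\label{eqn:lift}
E^z \wt{\Phi}( T ) E_w = \Phi( E^z T E_w )
\qquad \text{for all } z, w \in \mmul.
\end{equation}
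It exists and has norm at most $\| \Phi \|_{\mathrm{cb}}$ \cite{LiW01}.
\end{definition}

\begin{remark}\label{rem:slices}
Let $\Phi$ be a $*$-homomorphism, $T \in \mat$, $x \in \alg$ and
$C \in B( \mmul )$. Since $E^z T^* E_w = ( E^w T E_z )^*$ and
$E^z ( x \otimes C ) T E_w = x E^{C^* z} T E_w$, the operators $T^*$
and $( x \otimes C ) T$ lie in $\mat$, with
\[
\wt{\Phi}( T^* ) = \wt{\Phi}( T )^* \qquad \text{and} \qquad
\wt{\Phi}\bigl( ( x \otimes C ) T \bigr) =
\bigl( \Phi( x ) \otimes C \bigr) \wt{\Phi}( T ).
\]
In the same way $\wt{\Phi}( \Delta T ) = \Delta \wt{\Phi}( T )$. Taking
adjoints gives the rules for multiplication on the right.
\end{remark}

\section{Quantum stochastic processes and differential
equations}\label{sec:procs}

\subsection{Stochastic processes}

\begin{notation}
Let $\fock$ be the Boson Fock space over $L^2( \R_+; \mul )$, with
exponential vectors
$\varepsilon( f ) = ( ( n! )^{-1/2} f^{\otimes n} )_{n \ge 0}$ and
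factorisation $\fock = \fock_{t)} \otimes \fock_{[t}$ at time $t$. Put
$\cH := \ini \otimes \fock$, let $P_t$ be the orthogonal projection on
$\cH$ such that
\[
P_t\bigl( u \otimes \varepsilon( f ) \bigr) =
u \otimes \varepsilon( 1_{[ 0, t )} f ),
\]
and put $\cH_t := P_t \cH$. The map $t \mapsto P_t$ is strongly
continuous.

Fix an \emph{admissible set} $\tot$, that is, a total subset of $\mul$
containing $0$. A \emph{test vector} is a vector
$u \otimes \varepsilon( f )$, where $u \in \ini$ and $f$ is a compactly
supported step function with values in $\tot$. The test vectors are
total in $\cH$ \cite[Proposition~2.1]{Lin05}.
\end{notation}

\begin{definition}\label{dfn:qsde}
A \emph{process} on $\cH$, or on $\cH \otimes \mmul$, is a weakly
measurable family $( Z_t )_{t \in \R_+}$ of bounded operators which has
locally bounded norm and is \emph{adapted}: each $Z_t$ acts as the
identity on the factor $\fock_{[t}$. In particular $Z_t$ commutes with
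$P_t$, or with $\wt{P}_t$.

Let $Z$ and $H$ be processes on $\cH$ and $\cH \otimes \mmul$,
respectively. We say that $\rd Z_t = H_t \std \Lambda_t$ \emph{weakly}
if
\begin{equation}\label{eqn:weak}
\langle \xi, ( Z_t - Z_0 ) \eta \rangle =
\int_0^t \bigl\langle \xi \otimes \wh{f( s )},
H_s \bigl( \eta \otimes \wh{g( s )} \bigr) \bigr\rangle \std s
\end{equation}
for all $t \in \R_+$ and all test vectors
$\xi = u \otimes \varepsilon( f )$ and
$\eta = v \otimes \varepsilon( g )$. The equation holds \emph{strongly}
if, in addition, $H$ is strongly measurable, meaning that
$t \mapsto H_t \zeta$ is strongly measurable for every vector $\zeta$.
\end{definition}

These are the notions of solution in \cite{BeW24}: when the norm of
$H$ is locally bounded, the integrability conditions of
\cite[Definition~4.11]{BeW24} reduce to strong measurability.

\begin{remark}\label{rem:meas}
(i) Approximation by simple functions shows that a strongly measurable
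process maps strongly measurable functions to strongly measurable
functions. It also shows that
$t \mapsto \langle \xi_t, Z_t \eta_t \rangle$ is measurable for any
process $Z$ and any strongly measurable functions $t \mapsto \xi_t$
and $t \mapsto \eta_t$.

(ii) \emph{A weakly continuous process is strongly measurable.} Indeed,
a vector orthogonal to $Z_t \zeta$ for all rational $t$ is orthogonal
to it for all $t$, so $t \mapsto Z_t \zeta$ has separable range. By
Pettis' Theorem \cite{Pet38}, a weakly measurable function with
separable range is strongly measurable.

(iii) Any process $Z$ which satisfies (\ref{eqn:weak}) is weakly
continuous, because its norm is locally bounded and the test vectors
are total.
\end{remark}

\subsection{The adapted gradient}

\begin{lemma}\label{lem:gradient}
Let $L^2_{\mathrm{ad}}$ be the space of all
$b \in L^2( \R_+; \cH \otimes \mul )$ such that
$b_s \in \cH_s \otimes \mul$ for almost all $s$. There is a unitary
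operator
\[
\cH \to \cH_0 \oplus L^2_{\mathrm{ad}}; \
\xi \mapsto \bigl( P_0 \xi, ( D_s \xi )_{s \in \R_+} \bigr)
\]
such that $D_s P_t \xi = 1_{[ 0, t )}( s ) D_s \xi$, and
$D_s \xi = P_s \xi \otimes f( s )$ when
$\xi = u \otimes \varepsilon( f )$, in each case for almost all $s$.
\end{lemma}
\begin{proof}
Let
$\Sigma_n( t ) := \{ ( s_1, \ldots, s_n ) : 0 \le s_1 < \cdots < s_n < t \}$,
with $\Sigma_0( t )$ a single point. Restricting symmetric functions to
$\Sigma_n( \infty )$ and multiplying by $\sqrt{n!}$ identifies $\cH$
with
\[
\bigoplus_{n \ge 0}
L^2\bigl( \Sigma_n( \infty ); \ini \otimes \mul^{\otimes n} \bigr).
\]
Here $P_t$ multiplies by the indicator function of $\Sigma_n( t )$, and
$u \otimes \varepsilon( f )$ has components
$u \otimes f( s_1 ) \otimes \cdots \otimes f( s_n )$. Set
$( D_s \xi )( \sigma ) := \xi( \sigma, s )$ if
$\sigma \in \Sigma_n( s )$, and $( D_s \xi )( \sigma ) := 0$ otherwise.
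As
$\Sigma_{n + 1}( \infty ) = \{ ( \sigma, s ) : s \in \R_+, \ \sigma \in \Sigma_n( s ) \}$,
unitarity is Fubini's Theorem. The two formulae may be read off from
the definition.
\end{proof}

\begin{notation}
For $\xi \in \cH$, let
$\hD_s \xi := ( P_s \xi, D_s \xi ) \in \cH_s \otimes \mmul$. By
Lemma~\ref{lem:gradient},
\begin{equation}\label{eqn:bound}
\int_0^t \| \hD_s \xi \|^2 \std s \le ( 1 + t ) \| \xi \|^2.
\end{equation}
\end{notation}

\begin{lemma}\label{lem:vacuum}
Let $Z$ and $H$ be processes on $\cH$ and $\cH \otimes \mmul$. Then
$\rd Z_t = H_t \std \Lambda_t$ weakly if and only if
\begin{equation}\label{eqn:vacuum}
\langle \xi, ( Z_t P_t - Z_0 P_0 ) \eta \rangle =
\int_0^t \langle \hD_s \xi, ( H_s + \Delta \wt{Z}_s ) \hD_s \eta \rangle
\std s \qquad \text{for all } \xi, \eta \in \cH \text{ and } t \in \R_+.
\end{equation}
\end{lemma}
\begin{proof}
Both sides of (\ref{eqn:vacuum}) are bounded sesquilinear forms, by
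(\ref{eqn:bound}), so only test vectors
$\xi = u \otimes \varepsilon( f )$ and
$\eta = v \otimes \varepsilon( g )$ need be considered. Let $h$ be the
integrand in (\ref{eqn:weak}), and put
\[
p( t ) := \langle \xi, Z_t \eta \rangle \qquad \text{and} \qquad
c( t ) := \exp\Bigl( -\int_t^\infty \langle f( s ), g( s ) \rangle
\std s \Bigr).
\]
Adaptedness gives $\langle \xi, Z_t P_t \eta \rangle = c( t ) p( t )$,
and shows that the integrand in (\ref{eqn:vacuum}) equals
$c h + c' p$. Thus (\ref{eqn:weak}) and (\ref{eqn:vacuum}) are the
integrated forms of $p' = h$ and $( c p )' = c h + c' p$. These are
equivalent, as $c$ is absolutely continuous and never vanishes.
\end{proof}

\subsection{The Leibniz rule}

\begin{lemma}\label{lem:path}
Suppose $\rd Y_t = S_t \std \Lambda_t$ strongly, and let $\eta \in \cH$
and $\tau > 0$. There is a path
$\eta_t = \eta_0 + \int_0^t \eta'_s \std s$ in $\cH$ such that, for each
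$t \in [ 0, \tau ]$,
\begin{subequations}\label{eqn:path}
\begin{align}
P_t \eta_t & = Y_t P_t \eta, \label{eqn:patha} \\
( \eta'_s, 0 ) & = \Delta^\perp S_s \hD_s \eta
&& \text{for almost all } s \in [ 0, \tau ] \label{eqn:pathb} \\
\text{and} \qquad \hD_s \eta_t & =
( \wt{Y}_s + \Delta S_s ) \hD_s \eta - ( \eta_s - \eta_t, 0 )
&& \text{for almost all } s \in [ t, \tau ]. \label{eqn:pathc}
\end{align}
\end{subequations}
Furthermore, $Y$ is strongly continuous.
\end{lemma}
\begin{proof}
Let $( \eta'_s, b_s ) := ( S_s + \Delta \wt{Y}_s ) \hD_s \eta$, so that
(\ref{eqn:pathb}) holds. This vector lies in $\cH_s \otimes \mmul$, by
adaptedness. As a function of $s$ it is strongly measurable, by
Remark~\ref{rem:meas}, and square-integrable on $[ 0, \tau ]$, by
(\ref{eqn:bound}). Hence Lemma~\ref{lem:gradient} provides
$\eta_0 \in \cH$ with
\[
P_0 \eta_0 = Y_0 P_0 \eta \qquad \text{and} \qquad
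D_s \eta_0 = 1_{[ 0, \tau ]}( s ) b_s.
\]
This defines the path, and $\eta_s - \eta_t \in \cH_s$ whenever
$t \le s$. For any $\zeta \in \cH$, Lemmas~\ref{lem:gradient}
and~\ref{lem:vacuum} give
\begin{align*}
\langle \zeta, P_t \eta_t \rangle
& = \langle \zeta, P_t \eta_0 \rangle +
\int_0^t \langle P_s \zeta, \eta'_s \rangle \std s \\
& = \langle \zeta, Y_0 P_0 \eta \rangle +
\int_0^t \langle \hD_s \zeta, ( \eta'_s, b_s ) \rangle \std s
= \langle \zeta, Y_t P_t \eta \rangle,
\end{align*}
which is (\ref{eqn:patha}). As $\eta_t - \eta_0 \in \cH_t$, we have
$D_s \eta_t = b_s$ for almost all $s \in [ t, \tau ]$. For such $s$ we
also have $P_s \eta_t = Y_s P_s \eta - ( \eta_s - \eta_t )$. Since
$( Y_s P_s \eta, b_s ) = ( \wt{Y}_s + \Delta S_s ) \hD_s \eta$, this
proves (\ref{eqn:pathc}).

Finally, if $\eta = v \otimes \varepsilon( g )$ then
$\| Y_t \eta \|^2 = \| P_t \eta_t \|^2 \exp \int_t^\infty \| g( s ) \|^2 \std s$
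is continuous in $t$, so the weakly continuous function
$t \mapsto Y_t \eta$ is norm continuous. Local boundedness extends this
to all $\eta \in \cH$.
\end{proof}

\begin{proposition}\label{prp:leibniz}
Suppose $\rd X_t = R_t \std \Lambda_t$ and
$\rd Y_t = S_t \std \Lambda_t$ strongly, and
$\rd Z_t = H_t \std \Lambda_t$ weakly. Then
$\rd ( X_t^* Z_t Y_t ) = L_t \std \Lambda_t$ weakly, where
\begin{equation}\label{eqn:L}
L := ( \wt{X} + \Delta R )^* H ( \wt{Y} + \Delta S ) +
R^* \wt{Z} \wt{Y} + R^* \Delta \wt{Z} \Delta S + \wt{X}^* \wt{Z} S.
\end{equation}
\end{proposition}
\begin{proof}
Both $X^* Z Y$ and $L$ are processes, by Remark~\ref{rem:meas}. Fix
$\xi$, $\eta \in \cH$ and $\tau > 0$, and let $\xi_t$ and $\eta_t$ be
the paths given by Lemma~\ref{lem:path} for $( X, \xi )$ and
$( Y, \eta )$. Put $K := H + \Delta \wt{Z}$ and
$W_t := Z_t P_t = P_t Z_t P_t$; note that $W$ is weakly continuous, by
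(\ref{eqn:vacuum}). From (\ref{eqn:patha}),
\[
q( t ) := \langle \xi, X_t^* Z_t Y_t P_t \eta \rangle =
\langle \xi_t, W_t \eta_t \rangle.
\]
If $0 \le r \le t \le \tau$ then (\ref{eqn:vacuum}), applied to the
fixed vectors $\xi_r$ and $\eta_r$, shows that
\begin{align*}
q( t ) - q( r ) & = \langle \xi_r, ( W_t - W_r ) \eta_r \rangle +
\langle \xi_t - \xi_r, W_t \eta_r \rangle +
\langle \xi_t, W_t ( \eta_t - \eta_r ) \rangle \\
& = \int_r^t \bigl( \langle \hD_s \xi_r, K_s \hD_s \eta_r \rangle +
\langle \xi'_s, W_t \eta_r \rangle +
\langle \xi_t, W_t \eta'_s \rangle \bigr) \std s.
\end{align*}
Sum this over the partition of $[ 0, \tau ]$ into $n$ equal intervals
and let $n \to \infty$, so that the endpoints $r$ and $t$ of the
interval containing $s$ tend to $s$. By (\ref{eqn:path}), the
continuity of the paths and the weak continuity of $W$, the integrand
converges for almost all $s$ to
\[
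\bigl\langle ( \wt{X}_s + \Delta R_s ) \hD_s \xi,
K_s ( \wt{Y}_s + \Delta S_s ) \hD_s \eta \bigr\rangle +
\langle \xi'_s, Z_s Y_s P_s \eta \rangle +
\langle X_s P_s \xi, Z_s \eta'_s \rangle.
\]
It is dominated by a fixed multiple of
$( 1 + \| \hD_s \xi \| ) ( 1 + \| \hD_s \eta \| )$, which is integrable
on $[ 0, \tau ]$ by~(\ref{eqn:bound}). Therefore, using
(\ref{eqn:pathb}), we have
$q( \tau ) - q( 0 ) = \int_0^\tau \langle \hD_s \xi, M_s \hD_s \eta \rangle \std s$,
where
\[
M := ( \wt{X} + \Delta R )^* ( H + \Delta \wt{Z} ) ( \wt{Y} + \Delta S )
+ R^* \Delta^\perp \wt{Z} \wt{Y} + \wt{X}^* \wt{Z} \Delta^\perp S.
\]
Expanding the part which contains $\Delta \wt{Z}$, and using
$\Delta + \Delta^\perp = I$, gives
$M = L + \Delta \wt{X}^* \wt{Z} \wt{Y}$. As $\xi$, $\eta$ and $\tau$
are arbitrary, the result follows from Lemma~\ref{lem:vacuum}.
\end{proof}

\section{Feynman--Kac perturbation}\label{sec:FK}

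\subsection{The free flow and the multiplier equation}

\begin{definition}
Let $\alg \subseteq B( \ini )$ be a unital $C^*$~algebra. A
\emph{free flow} on $\alg$ is a family of unital $*$-homomorphisms
$j_t : \alg \to B( \cH )$ such that $( j_t( x ) )_{t \in \R_+}$ is a
strongly continuous process for each $x \in \alg$.
\end{definition}

\begin{remark}\label{rem:flow}
The quantum stochastic flows of \cite[Definition~4.1]{BeW24} are the
free flows which are also Markovian cocycles; the cocycle property
will not be needed. If $j$ is a free flow and $T \in \mat$ then
$t \mapsto \jt( T )$ is a weakly continuous process, since its norm is
at most $\| T \|$ and its slices $j_t( E^z T E_w )$ are adapted and
weakly continuous.
\end{remark}

\begin{definition}
A process $X$ solves the \emph{multiplier equation} with generator
$F \in \mat$ if
\begin{equation}\label{eqn:mult}
X_0 = I_\cH \qquad \text{and} \qquad
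\rd X_t = \jt( F ) \wt{X}_t \std \Lambda_t.
\end{equation}
It makes no difference whether this is required weakly or strongly:
in either case both factors of the integrand are weakly continuous, so
their product is strongly measurable, by Remark~\ref{rem:meas}.
\end{definition}

\subsection{Perturbation of the free flow}

The following theorem contains \cite[Theorem~4.26]{BeW24}. The
conditions (\ref{eqn:cond}) are the ones imposed there.

\begin{theorem}\label{thm:main}
Let $j$ be a free flow on $\alg$, let $\alg_0$ be a subspace of $\alg$
and let $\phi : \alg_0 \to \mat$ be a linear map such that
\[
\rd j_t( x ) = \jt\bigl( \phi( x ) \bigr) \std \Lambda_t
\qquad \text{weakly, for all } x \in \alg_0.
\]
Let $X$ and $Y$ have locally bounded norm and solve the multiplier
equation with generators $F$ and $G$, respectively. For all
$x \in \alg_0$ and $t \in \R_+$, writing $T := \phi( x )$, assume that
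\begin{subequations}\label{eqn:cond}
\begin{align}
\jt( F^* \Delta ) \, \jt( T ) & = \jt( F^* \Delta T ),
\label{eqn:conda} \\
\jt( T ) \, \jt( \Delta G ) & = \jt( T \Delta G ), \label{eqn:condb} \\
\jt( F^* \Delta ) \, \jt( T ) \, \jt( \Delta G ) & =
\jt( F^* \Delta T \Delta G ) \label{eqn:condc} \\
\text{and} \qquad
\jt( F^* \Delta ) \, \jt( \wt{x} \Delta G ) & =
\jt( F^* \Delta \wt{x} \Delta G ), \label{eqn:condd}
\end{align}
\end{subequations}
where $\wt{x} = x \otimes I_\mmul$ and the four arguments on the right
are assumed to lie in $\mat$. Define
\[
k_t( x ) := X_t^* j_t( x ) Y_t \qquad ( x \in \alg )
\]
and
\begin{equation}\label{eqn:psi}
\psi( x ) := ( I + \Delta F )^* \phi( x ) ( I + \Delta G ) +
F^* \wt{x} + F^* \Delta \wt{x} \Delta G + \wt{x} G
\qquad ( x \in \alg_0 ).
\end{equation}
Then each $k_t$ is completely bounded, each
$( k_t( x ) )_{t \in \R_+}$ is a process, $\psi$ takes values in
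$\mat$ and
\begin{equation}\label{eqn:perturbed}
\rd k_t( x ) = \wt{k}_t\bigl( \psi( x ) \bigr) \std \Lambda_t
\qquad \text{strongly, for all } x \in \alg_0.
\end{equation}
\end{theorem}
\begin{proof}
The processes $X$ and $Y$ are strongly continuous, by
Lemma~\ref{lem:path}. Thus $t \mapsto k_t( x )$ is adapted and weakly
continuous, and
$\| k_t \|_{\mathrm{cb}} \le \| X_t \| \, \| Y_t \|$. Comparing slices
as in (\ref{eqn:lift}) shows that
$\wt{k}_t = \wt{X}_t^* \, \jt( \cdot ) \wt{Y}_t$.

Fix $x \in \alg_0$ and apply Proposition~\ref{prp:leibniz} with
\[
Z_t = j_t( x ), \qquad H_t = \jt\bigl( \phi( x ) \bigr), \qquad
R_t = \jt( F ) \wt{X}_t \qquad \text{and} \qquad
S_t = \jt( G ) \wt{Y}_t.
\]
This gives $\rd k_t( x ) = \wt{X}_t^* N_t \wt{Y}_t \std \Lambda_t$
weakly, where, by Remark~\ref{rem:slices},
\[
N_t = \bigl( I + \jt( F^* \Delta ) \bigr) \jt\bigl( \phi( x ) \bigr)
\bigl( I + \jt( \Delta G ) \bigr) + \jt( F^* \wt{x} ) +
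\jt( F^* \Delta ) \, \jt( \wt{x} \Delta G ) + \jt( \wt{x} G ).
\]
The hypotheses (\ref{eqn:cond}) now show that $\psi( x ) \in \mat$ and
$N_t = \jt( \psi( x ) )$, so (\ref{eqn:perturbed}) holds weakly.

If $\zeta$, $\theta \in \cH \otimes \mmul$ then
\[
\bigl\langle \zeta, \wt{k}_t\bigl( \psi( x ) \bigr) \theta \bigr\rangle =
\bigl\langle \wt{X}_t \zeta,
\jt\bigl( \psi( x ) \bigr) \wt{Y}_t \theta \bigr\rangle
\]
is continuous in $t$, because $\wt{X}_t \zeta$ and $\wt{Y}_t \theta$
are norm continuous, while $\jt( \psi( x ) )$ is bounded and weakly
continuous by Remark~\ref{rem:flow}. Hence the integrand in
(\ref{eqn:perturbed}) is strongly measurable, by
Remark~\ref{rem:meas}(ii), and the equation holds strongly.
\end{proof}

\begin{remark}
The proof in \cite{BeW24} resorts to separability because $X^*$ is not
known there to be strongly continuous. That property was not used
above, but it does hold. Taking complex conjugates in (\ref{eqn:weak})
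gives $\rd X_t^* = \wt{X}_t^* \, \jt( F^* ) \std \Lambda_t$ weakly. This
integrand is weakly continuous, so the equation holds strongly and
Lemma~\ref{lem:path} applies.
\end{remark}

\section{References}

\begingroup
\renewcommand{\section}[2]{}
\endgroup

\end{document}
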